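# Vacancy-assisted superfluid drag at finite hole density

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a nearly filled lattice of two-component hard-core bosons, the superfluid drag coefficient is known analytically only for a single hole, where it equals $1-2/\pi$ on the square lattice. We calculate how it changes with the hole density $x_v$. The result is $\kappa=1-2/\pi-x_v\,[c_0+c_1/\ln(1/x_v)+\dots]$, with $c_0=4/\pi-1-2/\pi^2$ and $c_1\approx2.854$, both in closed form. We prove that $c_0$ is the exact slope for any fixed number of holes on a large torus. We recover it in the thermodynamic limit, and obtain $c_1$, from the dilute Bose gas expansion. On a cylinder with single-hole drag $\kappa_C$ we instead find $\kappa=\kappa_C-(1-\kappa_C^2)x_v+\dots$, so the slope does not approach its planar value as the cylinder widens.

## I. Introduction

When two superfluids share the same space, a current in one can carry the other along without dissipation [1]. This drag is weak in dilute gases [2]. It becomes strong on a nearly filled lattice, where an atom can only move by trading places with a vacancy [3,4].

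Kiely, Zhang and Mueller [5] solved the extreme case of hard-core bosons with one hole. They found a drag coefficient $\kappa_0=1-2/\pi$ on the square lattice and traced it to a polaron of twisted spins. At finite hole density they turned to matrix product states and Monte Carlo simulations. Other analytic treatments of drag expand around mean-field states [6,7]. Related exact calculations of the spin stiffness, from Nagaoka's [8] to recent work on frustrated lattices [9,10], treat a single hole. The closely connected problem of an impurity among hard-core bosons has been studied variationally [11] and by Monte Carlo [12], the latter away from unit filling.

The one-hole problem also has a classical counterpart. The ratio $(1-\kappa_0)/(1+\kappa_0)=1/(\pi-1)$ is the correlation factor for vacancy-mediated tracer diffusion [13,14], whose density dependence has long been studied [15]. The analogy fails once there are two holes. Classical vacancies are uncorrelated in equilibrium, while quantum holes avoid one another over long distances.

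Here we determine the effect of these correlations. We first separate the polaron of Ref. [5] from a remainder, using an identity that holds at every filling. We then evaluate the remainder in three settings. For a fixed number of holes on a large torus we give a complete proof, with error bounds. For the infinite plane and for infinite cylinders we use the standard low-density theory of Bose gases. Those two calculations are asymptotic expansions whose errors are estimated by power counting, and we do not claim mathematical rigor for them.

## II. Superfluid drag

Impose phase gradients $k+q$ and $k-q$ along $\hat x$ on two equally populated components. On a periodic lattice of $V$ sites, with unit hopping and lattice spacing, the energy rises by

$$\Delta E=V(\rho_+k^2+\rho_-q^2)+\dots \tag{1}$$

Following Ref. [5], the drag coefficient is

$$\kappa=\frac{\rho_+-\rho_-}{\rho_++\rho_-}. \tag{2}$$

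## III. Model

We consider $H=-\sum_{\langle ij\rangle,\sigma}(a^\dagger_{i\sigma}a_{j\sigma}+{\rm H.c.})$ with at most one atom per site. There are $M$ holes and $N=V-M$ atoms, and $x_v=M/V$. The lattice is an $L\times L$ torus unless stated otherwise.

The ground state is fully symmetric in spin [16]. It is described by the wavefunction $\Psi(r_1,\dots,r_M)$ of the holes, which are themselves hard-core bosons. Among normalized functions that vanish when two coordinates coincide, $\Psi$ minimizes

$$T[\Psi]=\sum_{a=1}^M\|\nabla_a\Psi\|^2=\langle\Psi,T\Psi\rangle .$$

We call the minimum $E$. By the Perron-Frobenius theorem, $\Psi$ is positive away from coincidences and has all the lattice symmetries.

Let $d_j$ annihilate a hole, and define

$$h_j=d_j^\dagger d_j,\qquad P(r)=\langle h_0h_r\rangle,\qquad K=\langle d_0^\dagger d_{\hat x}\rangle=x_v-\frac{E}{4V},$$

with the convention $P(0)=0$. The hole dispersion and Green's function are

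$$\epsilon_p=4-2\cos p_x-2\cos p_y,\qquad G(r)=\frac1V\sum_{p\ne0}\frac{e^{ip\cdot r}}{\epsilon_p}.$$

We use two standard estimates: $G(r)=(2\pi)^{-1}\ln[L/(1+|r|)]+O(1)$, and the $m$th differences of $G$ are $O((1+|r|)^{-m})$.

## IV. Variational formulation

Suppose that each move $\omega\to\omega'$ between configurations acquires a small phase $\theta$. If $\psi$ is the ground state, then $\psi e^{iF}$ has energy $-2\sum\psi(\omega)\psi(\omega')\cos[\theta+F(\omega')-F(\omega)]$. Relaxing the modulus matters only at fourth order, so to second order

$$\Delta E=\min_F\sum_{\langle\omega\omega'\rangle}\psi(\omega)\psi(\omega')\,[\theta+F(\omega')-F(\omega)]^2 . \tag{3}$$

This principle underlies Leggett's bound [17] and the variational theory of tracer diffusion [18].

Now give atom $n$ its own twist $k_n$. The optimal $F$ is linear in the twists, and permutation symmetry gives $\Delta E=\Gamma\sum_nk_n^2+\Gamma'\sum_{n\neq m}k_nk_m$. Defining the tagged stiffness $\rho_t=N\Gamma/V$ and comparing with Eq. (1),

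$$\rho_-=\frac{N\rho_t-\rho_+}{N-1}. \tag{4}$$

For odd $N$ we take Eq. (4) as the definition of $\rho_-$. In the thermodynamic limit $\rho_-=\rho_t$.

To find $\rho_t$ we twist one atom and place it at the origin. By symmetry, $F$ depends only on the positions of the holes relative to it. Writing $B=(r_2,\dots,r_M)$, we have $\rho_t=\min_F\mathcal E[F]$, where

$$\begin{aligned}\mathcal E[F]=M\sum_B\Big\{&\sum_{\langle ij\rangle}{}'\,\Psi(i,B)\Psi(j,B)\,[F(i,B)-F(j,B)]^2\\&+\sum_{u=\hat x,\hat y}\Psi(0,B)\Psi(u,B)\,[u_x+F(-u,B-u)-F(u,B)]^2\Big\}.\end{aligned}\tag{5}$$

The holes in $B$ avoid the origin, and the prime omits bonds that touch it. The second line describes a hop of the tagged atom, which shifts every other hole by $-u$.

### A. Independent polarons

For one hole the minimizer is the polaron profile of Ref. [5],

$$f(r)=\alpha[G(r-\hat x)-G(r+\hat x)],\qquad \alpha=\frac1{1+\gamma},\qquad\gamma=G(0)-G(2\hat x).$$

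It gives $V\rho_t=I$, where

$$I=1-2f(\hat x)=\frac{1-\gamma}{1+\gamma}=2\alpha-1 .$$

As $L\to\infty$, $\gamma=\kappa_0+O(1/L)$ and $I\to1/(\pi-1)$.

For many holes we start from $F_0=\sum_af(r_a)$. Defining $Y_u=\sum_{j\ne0,u}h_j[f(j-u)-f(j)]$, Eq. (5) becomes

$$\mathcal E[F_0]=IK+2I\langle d_0^\dagger d_{\hat x}Y_{\hat x}\rangle+\sum_u\langle d_0^\dagger d_uY_u^2\rangle-\sum_{\langle ij\rangle}{}'(f_i-f_j)^2\langle h_0d_i^\dagger d_j\rangle. \tag{6}$$

The second term contains a long-range contribution, which we can extract exactly. Translation invariance gives

$$\langle d_0^\dagger d_{\hat x}h_j\rangle=\tfrac12[P(j)+P(j-\hat x)]-w_j ,$$

where $w_j=\frac12M(M-1)\sum_{r_3,\dots}[\Psi(0,j,\dots)-\Psi(\hat x,j,\dots)]^2$. These weights are nonnegative and sum to $(M-1)E/4V$.

In terms of the second difference $\Delta_x$, we have $f(j-\hat x)-f(j+\hat x)=\alpha(4\Delta_x+\Delta_x^2)G(j)$. We symmetrize this in $x$ and $y$, and use $\Delta G(j)=1/V$ for $j\neq0$ together with $\sum_jP(j)=M(M-1)/V$. The result is

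$$\langle d_0^\dagger d_{\hat x}Y_{\hat x}\rangle=\alpha\frac{M(M-1)}{V^2}+\frac\alpha4\sum_jP(j)(\Delta_x^2+\Delta_y^2)G(j)-\sum_jw_j[f(j-\hat x)-f(j)]. \tag{7}$$

### B. Relaxation of the polarons

Write $F=F_0-\chi/\Psi$, where $\chi$ is symmetric and vanishes at coincidences. Since Eq. (5) is quadratic,

$$\rho_t=\mathcal E[F_0]-\mathcal R,\qquad \mathcal R=\max_\chi\big\{2\langle\chi,R\rangle_*+2\mathcal Y[\chi]-D[\chi]\big\}. \tag{8}$$

A star restricts a sum to configurations with no hole at the origin. The Schrödinger equation for $\Psi$ turns the quadratic term into $D[\chi]=Q[\chi]-E\|\chi\|_*^2$, where

$$Q[\chi]=T_*[\chi]+M\sum_{u}\sum_{B\not\ni0,u}[\chi(-u,B-u)-\chi(u,B)]^2$$

is the Hamiltonian in the frame of the tagged atom.

The functional $\mathcal Y$ collects the linear terms that contain $Y_u$. The Cauchy-Schwarz inequality gives

$$\mathcal Y[\chi]^2\le D[\chi]\sum_u\langle d_0^\dagger d_uY_u^2\rangle. \tag{9}$$

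The remaining linear terms define $R=\sum_as(r_a,\text{others})$. Here $s(0,B)=0$, and for $i\ne0$

$$s(i,B)=\sum_{j\sim i,\ j\ne0}(f_i-f_j)\Psi(j,B)-I(\delta_{i,\hat x}-\delta_{i,-\hat x})\Psi(0,B). \tag{10}$$

To obtain the last term we shifted $B\to B+\hat x$ and used translation invariance. Because $-\Delta f=\alpha(\delta_{\hat x}-\delta_{-\hat x})$, Eq. (10) can also be written

$$s(i,B)=\sum_{j\sim i}(f_i-f_j)[\Psi(j,B)-\Psi(i,B)]+\alpha(\delta_{i,\hat x}-\delta_{i,-\hat x})[\Psi(i,B)-\Psi(0,B)]. \tag{11}$$

Thus a polaron relaxes only where the other holes give its wavefunction a gradient.

In momentum space, $s$ scatters a hole from $p$ to $p'=p+k$ with amplitude $\sigma/V$, where

$$\sigma(p',p)=2i\alpha\Big[\sin p_x'+\gamma\sin p_x-\frac{\epsilon_{p'}-\epsilon_p}{\epsilon_k}\sin k_x\Big]. \tag{12}$$

The last term is absent when $k=0$. Since $\epsilon_{p+k}-\epsilon_p-\epsilon_k=O(|p||k|)$, we have $\sigma=O(|p|)$ uniformly in $p'$. At small momenta,

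$$\sigma\simeq2i\,p\cdot\big[\hat x-(1+I)\hat k_x\,\hat k\big]. \tag{13}$$

Equations (6)–(12) are exact at every filling.

## V. A fixed number of holes

We now hold $M$ fixed and let $L\to\infty$. Set $G_0=G(0)$ and $\zeta=1/(V^2\ln L)$. The symbol $\lesssim$ hides constants that depend only on $M$.

Appendix A1 shows that $E/V\lesssim\zeta$, and that $\Psi$ is close to

$$\Psi_1=\bar\Psi\Big[1-\frac1{G_0}\sum_{a<b}G(r_a-r_b)\Big], \tag{14}$$

where $\bar\Psi$ is the mean of $\Psi$.

We first evaluate Eq. (6). The function $\sqrt{P}$ vanishes at the origin, and the triangle inequality gives $\sum_{\langle ij\rangle}(\sqrt{P_i}-\sqrt{P_j})^2\le(M-1)E/V$. Summing along a path gives $P(r)\lesssim|r|\zeta$. We also have

$$\langle h_0d_i^\dagger d_j\rangle\le\sqrt{P(i)P(j)},\qquad\langle d_0^\dagger d_uh_j\rangle\le\sqrt{P(j)P(j-u)},$$

and $Y_u^2\le(M-1)\sum_jh_j[f(j-u)-f(j)]^2$. Both $(\nabla f)^2$ and $\Delta_x^2G$ decay as $r^{-4}$. The last two terms of Eq. (6), and the last two of Eq. (7), are therefore $O(\zeta)$. Hence

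$$\mathcal E[F_0]=I\frac MV+I(1+I)\frac{M(M-1)}{V^2}+O(\zeta). \tag{15}$$

We next evaluate $\mathcal R$. Appendices A2 and A3 show that we may replace $\Psi$ by $\Psi_1$, replace $D$ by the free kinetic energy, and drop the exchange terms. This leaves

$$\mathcal R=\frac{M(M-1)}{V^2G_0^2}\,\mathcal S+O\Big(\frac1{V^2\sqrt{\ln L}}\Big),\qquad \mathcal S=\frac1{V^2}\sum_{p\ne0,\,p'}\frac{|\sigma(p',p)|^2}{\epsilon_p^2(\epsilon_p+\epsilon_{p'})}. \tag{16}$$

The region $|p'|\le2|p|$ contributes $O(\ln L)$ to $\mathcal S$. Elsewhere we use Eq. (13) with $\hat k\to\hat p'$, and replace $\epsilon_p$ and $\epsilon_p+\epsilon_{p'}$ by $p^2$ and $p'^2$. The relative error, measured against $p^{-2}p'^{-2}$, is $O(|p'|+|p|/|p'|)$, and it also sums to $O(\ln L)$.

Averaging $p$ and $p'$ separately over quarter turns replaces $|\sigma|^2$ by $(1+I^2)p^2$. Thus

$$\mathcal S=\frac{1+I^2}{V^2}\sum_{0<2|p|<|p'|}\frac1{p^2p'^2}+O(\ln L)=\frac{1+I^2}2G_0^2+O(\ln L). \tag{17}$$

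The interaction between holes is logarithmically weak, yet the double logarithm in $\mathcal S$ cancels the factor $G_0^{-2}$. The relaxation is then as large as the second term of Eq. (15). Combining the two,

$$\rho_t=I\frac MV+\frac{I^2+2I-1}2\,\frac{M(M-1)}{V^2}+O\Big(\frac1{V^2\sqrt{\ln L}}\Big). \tag{18}$$

Appendix A4 shows that $\rho_+=M/V+O(\zeta)$. Equation (4) then gives

$$\frac{\rho_-}{\rho_+}=\frac{\rho_t}{\rho_+}-\frac{1-I}V+O(V^{-2}),$$

and the shift $(1-I)/V$ does not depend on $M$. Substituting into Eq. (2), we have proved that for every fixed $M\geq1$

$$\kappa(M)=\kappa(1)-c_0\frac{M-1}{V}+O\Big(\frac1{V\sqrt{\ln L}}\Big), \tag{19}$$

$$c_0=1-\frac{(1+\kappa_0)^2}2=\frac4\pi-1-\frac2{\pi^2}.$$

## VI. A dilute gas of holes

We now take the thermodynamic limit first and expand in $x_v$.

### A. The plane

The holes form a dilute two-dimensional Bose gas with $\hbar^2/m=2$. Their scattering length follows from $G(0)-G(r)\to(2\pi)^{-1}\ln(r/a_s)$, where $a_s=e^{-\gamma_E}/\sqrt8$ and $\gamma_E$ is Euler's constant. The known equation of state [19,20] then reads

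$$x_v=\frac{\mu}{8\pi}\,[\ell+O(1/\ell)],\qquad \ell=\ln\frac{64}\mu-1, \tag{20}$$

with $\mu$ measured from the bottom of the band. We use Bogoliubov theory, whose corrections come in powers of $1/\ell$. The quasiparticle energy and the momentum distribution are

$$\omega_p=\sqrt{p^4+2\mu p^2},\qquad n_p=v_p^2=\frac{p^2+\mu}{2\omega_p}-\frac12 .$$

Our goal is to keep terms of order $x_v^2$ and $x_v^2/\ell$, and to drop those of order $\mu^2\sim x_v^2/\ell^2$. This requires the tail $n_p\simeq\mu^2/4p^4$ to be accurate through relative order $1/\ell$. That it is follows from the contact relation [21], $\lim p^4n_p=-2\pi\,\partial\mathcal P/\partial\ln a_s$. Applied to the pressure $\mathcal P=\int x_v\,d\mu$, this gives $(\mu^2/4)[1+O(\ell^{-2})]$.

Inside the healing length, $P(r)\simeq(\mu/2)^2[G(0)-G(r)]^2$. The terms dropped in Eq. (15) are convergent sums over such close pairs, so they are $O(\mu^2)$. Terms involving three holes are $O(x_v^3)$ up to logarithms. A pair $(p,-p)$ carries no current, so $\rho_+$ has no paramagnetic part at this order. Thus

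$$\mathcal E[F_0]=IK+I(1+I)x_v^2+O(\mu^2),\qquad\rho_+=K+O(\mu^2). \tag{21}$$

The source $R$ creates either one or two quasiparticles. Because $\sigma(p',0)=0$, a single quasiparticle arises only when a hole is scattered into the condensate. For that process Eq. (13) gives $|\sigma|^2=4I^2p_x^2$. Writing $\int_p=\int d^2p/(2\pi)^2$,

$$\mathcal R_1=2I^2x_v\int_p\frac{p^2n_p}{\omega_p}=I^2(4\ln2-2)\frac{x_v^2}\ell . \tag{22}$$

Two quasiparticles give

$$\mathcal R_2=\frac12\int_p\int_{p'}\frac{|\sigma(p',p)u_{p'}v_p+\sigma(-p,-p')u_pv_{p'}|^2}{\omega_p+\omega_{p'}}, \tag{23}$$

where $u_p^2=1+v_p^2$. When the faster hole has a momentum of order one, its propagator must also include scattering from the tagged atom.

The region where both momenta are of order $\sqrt\mu$ contributes $O(\mu^2)$. So does the region where both are of order one. In Appendix B we integrate over the faster momentum and find $\mathcal R_2=\int_pn_pp^2\,\mathcal K(p)+O(\mu^2)$, with

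$$\mathcal K(p)=\frac{1+I^2}{4\pi}\ln\frac{32}{p^2}+\frac{(1-I^2)(1-4\ln2)}{4\pi}-\frac{\alpha^2(1-2\kappa_0^2)}4 . \tag{24}$$

Equation (23) omits the scattering of the two excited holes from each other. At total momentum $k$ their $T$ matrix is of order $1/\ln(1/k)$, and their amplitude at contact is of order $\mu/k$. The omitted term is of order $\mu^2\int dk/[k\ln(1/k)]\sim\mu^2\ln\ell$, and it sets our overall error.

For the remaining integrals we substitute $p^2=\mu(\cosh\theta-1)$. The measure $n_pp^2\,d^2p/(2\pi)^2$ becomes $(\mu^2/16\pi)(1-e^{-\theta})^2d\theta$, and $\ln(32/p^2)=\ell+1-\theta-2\ln(1-e^{-\theta})$. We cut off $\theta$ at $\ell+O(1)$. Up to errors of order $\mu^2$,

$$\int_pn_pp^2=\frac{4\pi x_v^2}\ell,\qquad\int_pn_pp^2\ln\frac{32}{p^2}=2\pi x_v^2\Big(1-\frac1\ell\Big).$$

Adding Eqs. (22) and (23) gives

$$\mathcal R=x_v^2\Big[\frac{1+I^2}2-\frac{2\alpha^2c_1}\ell+O\Big(\frac{\ln\ell}{\ell^2}\Big)\Big], \tag{25}$$

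$$c_1=\frac{1+\kappa_0^2}2+\frac\pi2(1-2\kappa_0^2)+2\kappa_0(4\ln2-1)-(1-\kappa_0)^2(2\ln2-1). \tag{26}$$

The leading term agrees with Eqs. (16) and (17), although the limits have been taken in the opposite order.

### B. Cylinders

On an infinite cylinder of circumference $C$, the constant $\gamma$ is the single-hole drag $\kappa_C$ of Ref. [5]. As $x_v\to0$ at fixed $C$, the holes become a Tonks-Girardeau gas [22] with Fermi momentum $k_F=\pi Cx_v$.

Close pairs now have probability $O(x_v^4)$. Both $\rho_+$ and the hopping expectation on either type of bond equal $x_v+O(x_v^3)$. Equation (6) therefore applies to the order we need.

Far from the origin, $f(j-\hat x)-f(j)=2\alpha/V$ up to exponentially small terms. Hence $\langle d_0^\dagger d_{\hat x}Y_{\hat x}\rangle\simeq2\alpha x_v^2$, and

$$\mathcal E[F_0]=Ix_v+2I(1+I)x_v^2+O(x_v^3).$$

Transverse excitations are gapped and contribute $O(x_v^3)$ to $\mathcal R$. For longitudinal momenta, Eq. (13) reduces to $\sigma=-2iIp$. This vertex represents the local operator $\delta(r)\partial_r$, which is unchanged by the mapping to free fermions. It creates one particle-hole pair, so

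$$\begin{aligned}\mathcal R&=\frac1{C^2}\int_{|p|<k_F}\frac{dp}{2\pi}\int_{|p'|>k_F}\frac{dp'}{2\pi}\frac{4I^2p^2}{p'^2-p^2}\\&=I^2x_v^2\int_{-1}^1y\ln\frac{1+y}{1-y}\,dy=2I^2x_v^2 .\end{aligned}$$

The terms in $I^2$ cancel, leaving

$$\rho_-=Ix_v(1+2x_v)+O(x_v^3). \tag{27}$$

## VII. Results

On the infinite square lattice, Eqs. (21) and (25) give

$$\boxed{\ \kappa=1-\frac2\pi-x_v\Big[c_0+\frac{c_1}\ell+O\Big(\frac{\ln\ell}{\ell^2}\Big)\Big]\ } \tag{28}$$

with $c_0=0.0706$ and $c_1=2.854$. Within the stated error, $\ell$ may be replaced by $\ln(1/x_v)$. Both corrections reduce the drag, in line with the trend reported in Ref. [5].

The coefficient $c_0$ is small because two effects nearly cancel. The independent polarons raise $\rho_-$ by $0.685\,x_v^2$, and their relaxation lowers it by $0.609\,x_v^2$. As a result the logarithmic term dominates the slope at any accessible density. The series in $1/\ell$ also converges slowly. Near $x_v=0.05$, where $\ell\approx4$, the first omitted term may be substantial.

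On a cylinder, Eq. (27) gives

$$\boxed{\ \kappa=\kappa_C-(1-\kappa_C^2)\,x_v+O(x_v^2)\ } \tag{29}$$

For the geometries simulated in Ref. [5], and in the limit of large circumference, the coefficients are:

| $C$ | 3 | 4 | 5 | $\to\infty$ |
|---|---|---|---|---|
| $\kappa_C$ | 0.4725 | 0.4269 | 0.4046 | 0.3634 |
| $-d\kappa/dx_v$ at $x_v=0$ | 0.777 | 0.818 | 0.836 | 0.868 |

The limiting slope, 0.868, is about twelve times $c_0$. The limits $x_v\to0$ and $C\to\infty$ therefore commute for the drag but not for its slope. Cylinder data can reproduce the planar slope only when the circumference exceeds the healing length of the holes. We have not compared these expansions with numerical data.

## VIII. Experimental considerations

The tagged stiffness can be probed without creating a counterflow. A single flipped spin in a polarized gas has effective mass $m^*/m=(1-x_v)/\rho_t$. On the square lattice our results give

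$$\frac{m^*}m=\frac{\pi-1}{x_v}+\frac{\pi^2-6\pi+4}2+O(1/\ell).$$

A quantum gas microscope could measure this mass from the spreading of a spin wave packet. At finite repulsion $U$, superexchange adds a term of order $1/U$ to $\rho_-$. Isolating the density correction requires either $1/U\ll x_v^2$ or a separate calibration of that term.

## IX. Summary

We have carried the analytic theory of vacancy-assisted drag beyond a single hole. An exact decomposition separates the stiffness into independent polarons and their relaxation in the field of the other holes. For any fixed number of holes, we proved that each additional hole lowers the drag by $(4/\pi-1-2/\pi^2)/V$ to leading order.

The dilute-gas expansion gives the same slope in the thermodynamic limit, together with its logarithmic correction and a distinct closed form on cylinders. A rigorous error bound at fixed positive density remains open.

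## Appendix A: Details of the calculation at fixed hole number

Throughout, $M\ge2$, since for $M=1$ we have $E=\mathcal R=0$. Unstarred sums run over all $V^M$ configurations.

### 1. The ground state

Consider the trial state $\prod_{a<b}W(r_a-r_b)$ with $W=1-G/G_0$. It vanishes at coincidences, and $0\le W\le1+O(1/\ln L)$. Since the mean of $|G|$ is $O(1)$, the mean square of this state is at least $1-O(1/\ln L)$.

Its gradient in $r_a$ is bounded by $[1+O(1/\ln L)]\sum_b|\nabla W(r_a-r_b)|$. When we square this bound, the diagonal terms are fixed by $\sum|\nabla G|^2=G_0$. The cross terms are $O(1/(V\ln^2L))$, because the mean of $|\nabla G|$ is $O(1/L)$. Hence

$$E\le\frac{M(M-1)}{VG_0}\,[1+O(1/\ln L)].$$

The gap of $T$ is of order $1/V$, so $V^M\bar\Psi^2=1-O(1/\ln L)$.

For the function in Eq. (14), $T\Psi_1$ is proportional to $\sum_{a<b}(\delta_{r_a,r_b}-1/V)$. The difference $\Psi-\Psi_1$ has zero mean, and it sums to zero on each plane $r_a=r_b$. It is therefore orthogonal to $T\Psi_1$. Using $T[\Psi_1]=V^M\bar\Psi^2M(M-1)/VG_0$, we obtain

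$$T[\Psi-\Psi_1]=E-T[\Psi_1]\lesssim\frac1{V\ln^2L}. \tag{A1}$$

### 2. The free response

Let $R[\Phi]$ be the source built from a symmetric, translation-invariant function $\Phi$. In the Fourier expansion of $s$, the initial momentum $p$ is fixed by the other $M-1$ momenta. If they all vanish, then $p=0$ and $\sigma=0$. Otherwise they carry an energy $\gtrsim1/V$, and the average of the energy denominator over $p'$ is $\lesssim\ln L$. Since $|\sigma|\lesssim|p|$,

$$\langle R[\Phi],T^{-1}R[\Phi]\rangle\lesssim\frac{\ln L}V\,T[\Phi].$$

Taking $\Phi=\Psi-\Psi_1$ and using Eq. (A1), we find that every $\chi$ obeys

$$|\langle\chi,R-R[\Psi_1]\rangle|\lesssim\sqrt{\zeta\,T[\chi]}. \tag{A2}$$

The free response to $R[\Psi_1]$ is $\varphi=T^{-1}R[\Psi_1]=\bar\Psi\sum_{a\ne b}\phi(r_a,r_b)$, where

$$\phi(r,r')=-\frac1{V^2G_0}\sum_{p\ne0,\,p'}\frac{\sigma(p',p)\,e^{ip'\cdot r-ip\cdot r'}}{\epsilon_p(\epsilon_p+\epsilon_{p'})}.$$

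In $T[\varphi]$, the diagonal terms give the main term of Eq. (16), up to $O(\zeta)$. There are only two kinds of cross terms:

- The overlap of $(a,b)$ with $(b,a)$ is $\lesssim V^{-4}G_0^{-2}\sum_{p,p'\neq0}[|p||p'|(p^2+p'^2)]^{-1}\lesssim\zeta$.
- The overlap of $(a,b)$ with $(c,b)$ requires $p'=0$, and is $\lesssim V^{-4}G_0^{-2}\sum_{p\neq0}p^{-4}\lesssim\zeta$.

In particular, $T[\varphi]\lesssim V^{-2}$.

We also need four local bounds, which follow from Parseval's identity and $|\sigma|\lesssim|p|$. Here $y$ is any site, $\nabla$ acts on either argument, and $\int$ denotes $V^{-1}\sum$ with $p\neq0$:

$$\begin{aligned}
\sum_{r'}|\nabla\phi(y,r')|^2&\lesssim\frac1{G_0^2}\int_p\frac1{p^2}\Big[\int_{p'}\frac1{|p|+|p'|}\Big]^2\lesssim\frac1{\ln L},\\
\sum_r|\nabla\phi(r,y)|^2&\lesssim\frac1{G_0^2}\int_{p'}\Big[\int_p\frac1{|p|(|p|+|p'|)}\Big]^2\lesssim\frac1{\ln^2L},\\
\sum_r|\phi(r,r)|^2&\lesssim\frac1{G_0^2}\int_k\Big[\int_p\frac1{|p|(p^2+k^2)}\Big]^2\lesssim\frac1{\ln L},\\
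\frac1V\sum_{r,r'}|\phi(r,r')|^2&\lesssim\frac1{VG_0^2}\int_p\int_{p'}\frac1{p^2(p^2+p'^2)^2}\lesssim\frac1{\ln^2L}.
\end{aligned}$$

Let $T_\partial$ be the part of $T$ from bonds with an endpoint at which some $|r_a|\le1$. Let $\varphi_c$ be the restriction of $\varphi$ to coincident configurations. The four bounds imply

$$T_\partial[\varphi]\lesssim\zeta,\qquad\|\varphi_c\|^2\lesssim\zeta,\qquad\|\varphi\|^2/V\lesssim\zeta. \tag{A3}$$

Finally, we must compare $\langle\chi,R\rangle$ with $\langle\chi,R\rangle_*$. They differ by terms in which a hole of $B$ sits at the origin. The sum $V^{-2}\sum_{p,p'}(\epsilon_p+\epsilon_{p'}+1/V)^{-1}$ is bounded, so for any site $i$

$$\sum_{r_3,\dots}\chi(i,0,r_3,\dots)^2\lesssim T[\chi]+\|\chi\|^2/V .$$

By Eq. (11), $|s(i,B)|$ is at most of order $(1+|i|)^{-2}$ times the gradients of $\Psi$ at $i$. The squares of these gradients, summed with $r_2=0$ held fixed, are $\lesssim E/V\lesssim\zeta$. The Cauchy-Schwarz inequality then gives

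$$|\langle\chi,R\rangle-\langle\chi,R\rangle_*|\lesssim\sqrt{\zeta\,(T[\chi]+\|\chi\|^2/V)}. \tag{A4}$$

### 3. Matching bounds on the relaxation

For the upper bound, extend $\chi$ to all configurations by evaluating it with each $r_a=0$ replaced by $\hat y$. Every new bond corresponds to a path of at most four old bonds. Hence $T[\chi]\lesssim T_*[\chi]$ and $\|\chi\|\lesssim\|\chi\|_*$. The same extension shows that $T_*$ has a gap $\gtrsim1/V$.

Adding a constant to $F$ changes nothing, so we may take $\langle\chi,\Psi\rangle_*=0$. The lowest eigenfunction of $Q$ is $\Psi$, and $Q\ge T_*$. The min-max principle therefore gives $\|\chi\|_*^2\lesssim VQ[\chi]$, and

$$D[\chi]\ge[1-O(1/\ln L)]\,Q[\chi].$$

Splitting the bonds into starred and unstarred ones,

$$\langle\chi,R[\Psi_1]\rangle=\langle\chi,T\varphi\rangle\le\sqrt{T_*[\chi]\,T[\varphi]}+\sqrt{T[\chi]\,T_\partial[\varphi]}.$$

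Together with Eqs. (9) and (A2)–(A4), this yields

$$\langle\chi,R\rangle_*+\mathcal Y[\chi]\le\sqrt{D[\chi]}\,\big(\sqrt{T[\varphi]}+O(\sqrt\zeta)\big).$$

Thus $\mathcal R\le T[\varphi]+O(\sqrt\zeta/V)$.

For the lower bound, choose $\chi=\varphi-\varphi_c$. Since $T$ is a bounded operator, Eq. (A3) gives $T[\varphi_c]\lesssim\zeta$ and $T_\partial[\chi]\lesssim\zeta$.

A hop of the tagged atom can be written as $M+1$ single steps, during which $r_1\in\{u,0,-u\}$. Its contribution to $Q$ is therefore $\lesssim T_\partial[\chi]$, and $D[\chi]\le T[\varphi]+O(\sqrt\zeta/V)$. Equations (9), (A2) and (A4) show that $\langle\chi,R\rangle_*+\mathcal Y[\chi]=T[\varphi]+O(\sqrt\zeta/V)$.

Hence $\mathcal R\ge T[\varphi]-O(\sqrt\zeta/V)$. The two bounds prove Eq. (16).

### 4. The density channel

Applying Eq. (3) to a common twist gives

$$V\rho_+=VK-\max_{\chi\perp\Psi}\big\{2\langle\chi,J\Psi\rangle-T[\chi]+E\|\chi\|^2\big\},$$

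where $\chi$ vanishes at coincidences and $J=2i\sum_a\sin p_{a,x}$.

The momenta in $\Psi$ sum to zero modulo $2\pi$. Either their $x$ components sum to exactly zero, or $\sum_a\epsilon_{p_a}\gtrsim1$. In both cases $|J|\lesssim\sum_a\epsilon_{p_a}$, so $\langle\chi,J\Psi\rangle^2\lesssim E\,T[\chi]$. By the same gap argument as above, the maximum is $O(E)$. Hence $\rho_+=M/V+O(\zeta)$.

## Appendix B: The two-quasiparticle kernel

First consider $\sqrt\mu\ll|p|<|p'|\ll1$, where $u=1$ and $v_p=\mu/2p^2$. By Eq. (13), the amplitude in Eq. (23) is

$$i\mu\,X\cdot[\hat x-(1+I)\hat k_x\hat k],\qquad X=\frac p{p^2}-\frac{p'}{p'^2}.$$

Averaging its square over a common rotation of $p$ and $p'$ gives $\frac12\mu^2[I^2X^2+(1-I^2)X_T^2]$, where $X_T$ is the component transverse to $k$.

Let $\vartheta$ be the angle between $p$ and $p'$, and set $y=p^2/p'^2$. Then $X_T^2=(p'^2-p^2)^2\sin^2\vartheta/(k^2p^2p'^2)$. The angular average of $\sin^2\vartheta/k^2$ is $1/2p'^2$, and that of $X^2$ is $(p^2+p'^2)/p^2p'^2$. The contribution to the kernel is therefore

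$$\int_{|p'|>|p|}\frac{d^2p'}{(2\pi)^2}\frac1{p'^2}\Big[1+I^2+(1-I^2)\frac{y(y-3)}{1+y}\Big]. \tag{B1}$$

The $y$-dependent part converges, and it gives the second term of Eq. (24).

The logarithmic part must be matched to the lattice. For $|p|\ll|k|$, Eq. (12) becomes $\sigma=i(p_xS_x+p_yS_y)$, with

$$S_x=2\alpha\Big[\cos k_x+\kappa_0-\frac{2\sin^2k_x}{\epsilon_k}\Big],\qquad S_y=-4\alpha\frac{\sin k_x\sin k_y}{\epsilon_k}.$$

With a free propagator, the corresponding part of the kernel is $\frac12\int(S_x^2+S_y^2)/\epsilon_k$. All integrals below run over $\epsilon_k>p^2$, with $p\to0$.

We use the standard values $g=\int1/\epsilon_k=(4\pi)^{-1}\ln(32/p^2)$ and

$$\int\frac{1-\cos k\cdot r}{\epsilon_k}=\frac14,\ \frac1\pi,\ \kappa_0\qquad\text{for}\quad r=(1,0),\ (1,1),\ (2,0).$$

Integrating by parts, and keeping the boundary terms on the small circle, we find

$$\begin{aligned}
J_1&=\int\frac{(\cos k_x+\kappa_0)^2}{\epsilon_k}=(1+\kappa_0)^2g-\kappa_0,\\
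J_2&=\int\frac{\sin^2k_x}{\epsilon_k^2}=\frac g2-\frac18+\frac1{8\pi},\\
J_3&=\int\frac{\cos k_x\sin^2k_x}{\epsilon_k^2}=\frac{g-\kappa_0}2+\frac1{8\pi},\\
J_4&=\int\frac{\sin^2k_x(\sin^2k_x+\sin^2k_y)}{\epsilon_k^3}=\frac{J_2+J_3}2-\frac{\kappa_0}{16}+\frac1{16\pi}.
\end{aligned}$$

It follows that

$$\begin{aligned}\int\frac{S_x^2+S_y^2}{\epsilon_k}&=4\alpha^2(J_1-4\kappa_0J_2-4J_3+4J_4)\\&=2(1+I^2)g-\frac{\alpha^2}2(1-\kappa_0)(1+2\kappa_0).\end{aligned} \tag{B2}$$

It remains to include scattering from the tagged atom. Both sources are even under inversion, so the hops $u\to-u$ play no role. Removing the origin affects only the $d_{x^2-y^2}$ channel. There it subtracts $|\nu\rangle\langle\nu|$ from the kinetic energy, with $\nu_k=\cos k_x-\cos k_y$.

The integrals above give $\int\nu_k^2/\epsilon_k=1-2\kappa_0$ and $\int\nu_kS_x/\epsilon_k=\alpha\kappa_0$. Summing this rank-one perturbation adds $(\alpha\kappa_0)^2/2\kappa_0$ to Eq. (B2). Half of the total is

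$$(1+I^2)g-\frac{\alpha^2(1-2\kappa_0^2)}4,$$

which supplies the other two terms of Eq. (24).

## References

1. A. F. Andreev and E. P. Bashkin, Sov. Phys. JETP **42**, 164 (1975).
2. D. V. Fil and S. I. Shevchenko, Phys. Rev. A **72**, 013616 (2005).
3. V. M. Kaurov, A. B. Kuklov, and A. E. Meyerovich, Phys. Rev. Lett. **95**, 090403 (2005).
4. K. Sellin and E. Babaev, Phys. Rev. B **97**, 094517 (2018).
5. T. G. Kiely, C. Zhang, and E. J. Mueller, *Vacancy-assisted superfluid drag*, arXiv:2502.00542.
6. J. Linder and A. Sudbø, Phys. Rev. A **79**, 063610 (2009).
7. V. E. Colussi, F. Caleffi, C. Menotti, and A. Recati, SciPost Phys. **12**, 111 (2022).
8. Y. Nagaoka, Phys. Rev. **147**, 392 (1966).
9. D. Pereira and E. J. Mueller, Phys. Rev. B **113**, L161114 (2026).
10. Y. Zhang and C. D. Batista, arXiv:2607.20726.
11. M. Santiago-García, S. G. Castillo-López, and A. Camacho-Guardian, arXiv:2403.13635.
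12. C. Zhang, arXiv:2608.13988.
13. K. Compaan and Y. Haven, Trans. Faraday Soc. **52**, 786 (1956).
14. G. L. Montet, Phys. Rev. B **7**, 650 (1973).
15. K. Nakazato and K. Kitahara, Prog. Theor. Phys. **64**, 2261 (1980).
16. E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).
17. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).
18. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); H. Spohn, J. Stat. Phys. **59**, 1227 (1990).
19. M. Schick, Phys. Rev. A **3**, 1067 (1971); V. N. Popov, Theor. Math. Phys. **11**, 565 (1972).
20. C. Mora and Y. Castin, Phys. Rev. Lett. **102**, 180404 (2009).
21. F. Werner and Y. Castin, Phys. Rev. A **86**, 053633 (2012).
22. M. Girardeau, J. Math. Phys. **1**, 516 (1960); M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).
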